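\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\op}{\operatorname}
\newcommand{\Ot}{\op{O}}
\newcommand{\SO}{\op{SO}}
\newcommand{\SU}{\op{SU}}
\newcommand{\U}{\op{U}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\Spin}{\op{Spin}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\diag}{\op{diag}}
\newcommand{\mult}{\op{mult}}
\newcommand{\ba}{\backslash}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
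\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}

\title[A short proof of strong representation equivalence]
{A short proof of strong representation equivalence in real rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J50, 58J53, 22E46, 22C05}
\keywords{Representation equivalent, isospectral, $\tau$-spectrum, Iwasawa decomposition}

\begin{document}

\begin{abstract}
Let $G/K$ be a simply connected compact symmetric space of real rank one, with $G$ simple.
Lauret and Miatello proved that, for infinitely many $K$-types $\tau$, two finite subgroups of $G$ are $\tau$-representation equivalent as soon as the $\tau$-spectra of their quotients agree at all but finitely many eigenvalues.
We give a short, self-contained proof, which uses no branching law from $G$ to $K$.
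A single argument covers every $\tau$ whose constituents under the centralizer $M$ of a Cartan subspace have distinct Casimir eigenvalues, and infinitely many such $\tau$ are found by inspection.

We also settle the case of $S^3$, the only one where $G$ is not simple.
The statement is false for $\SO(4)/\SO(3)$ and true for $\Ot(4)/\Ot(3)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a compact Lie group with an $\op{Ad}(G)$-invariant inner product on its Lie algebra, let $K$ be a closed subgroup, and let $(\tau,W_\tau)$ be an irreducible representation of $K$.
For each finite subgroup $\Gamma$ of $G$, the Casimir element $C$ defines a Laplace operator $\Delta_{\tau,\Gamma}$ on the $\Gamma$-invariant sections of the bundle $G\times_\tau W_\tau$ over $G/K$.
By the Peter--Weyl theorem, a number $\lambda$ occurs in its spectrum with multiplicity
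\begin{equation}\label{eq:mult}
\mult_{\Delta_{\tau,\Gamma}}(\lambda)
=\sum_{\pi\in\widehat G_\tau:\ \lambda(C,\pi)=\lambda} n_\Gamma(\pi)\,\dim\Hom_K(V_\pi,W_\tau).
\end{equation}
Here $\widehat G_\tau$ consists of the irreducible representations $(\pi,V_\pi)$ of $G$ that contain $\tau$, the scalar $\lambda(C,\pi)\geq0$ is the Casimir eigenvalue of $\pi$, and $n_\Gamma(\pi)=\dim V_\pi^\Gamma$ is the multiplicity of $\pi$ in $L^2(\Gamma\ba G)$.

Two finite subgroups $\Gamma,\Gamma'$ are \emph{$\tau$-representation equivalent in $G$} if $n_\Gamma$ and $n_{\Gamma'}$ agree on $\widehat G_\tau$.
Formula \eqref{eq:mult} then shows that $\Gamma\ba G/K$ and $\Gamma'\ba G/K$ are \emph{$\tau$-isospectral}, meaning that $\Delta_{\tau,\Gamma}$ and $\Delta_{\tau,\Gamma'}$ have equal spectra.
In the opposite direction one may ask:
\begin{quote}
If $\mult_{\Delta_{\tau,\Gamma}}(\lambda)=\mult_{\Delta_{\tau,\Gamma'}}(\lambda)$ for all but finitely many $\lambda$, must $\Gamma$ and $\Gamma'$ be $\tau$-representation equivalent in $G$?
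\end{quote}
Following \cite{LM21}, we say that the \emph{strong representation-spectral converse} holds for $(G,K,\tau)$ when the answer is yes for all $\Gamma$ and $\Gamma'$.

With no exceptional eigenvalues allowed, the question was studied by Pesce~\cite{Pesce96} for trivial $\tau$, and by Gornet and McGowan~\cite{GM06} and Lauret, Miatello and Rossetti~\cite{LMR15} for differential forms on spaces of constant curvature.
Exceptional sets were considered in the non-compact setting by Bhagwat and Rajan~\cite{BR11} and Kelmer~\cite{Kelmer14} (see \cite{BMS24,PS26} for recent work), and in the compact setting by Lauret and Miatello~\cite{LM20}.

The purpose of this note is to give a simpler proof of the main theorem of \cite{LM21}.
It concerns the symmetric spaces
\begin{equation}\label{eq:list}
\begin{aligned}
S^n&=\SO(n+1)/\SO(n), && n\geq4,\\
P^n(\C)&=\SU(n+1)/\op{S}(\U(n)\times\U(1)), && n\geq1,\\
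P^n(\Hy)&=\Sp(n+1)/(\Sp(n)\times\Sp(1)), && n\geq2,\\
P^2(\mathbb O)&=\op{F}_4/\Spin(9).
\end{aligned}
\end{equation}
These are all the simply connected compact symmetric spaces of real rank one except $S^3$; note that $S^2=P^1(\C)$.

\begin{theorem}[Lauret--Miatello]\label{thm:main}
Let $G/K$ be a simply connected compact symmetric space of real rank one, with $G$ compact, connected and simple.
Then the strong representation-spectral converse holds for $(G,K,\tau)$ for infinitely many $\tau\in\widehat K$.
In particular, for these $\tau$ and any finite subgroups $\Gamma,\Gamma'$ of $G$, agreement of all but finitely many eigenvalue multiplicities forces $\Gamma\ba G/K$ and $\Gamma'\ba G/K$ to be $\tau$-isospectral.
\end{theorem}

The statement in \cite[Thm.~1.1]{LM21} asks that $G/K$ be irreducible, rather than that $G$ be simple.
Read literally, it includes one more pair, $(\SO(4),\SO(3))$.
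For this pair the argument given there \cite[Cor.~4.4]{LM21} yields only the trivial $K$-type, and the statement is in fact false.
It becomes true for the full isometry group.

\begin{theorem}\label{thm:S3}
Endow $\mathfrak{so}(4)$ with the inner product $-\frac12\op{tr}(XY)$.
\begin{enumerate}
\item[(i)] For every non-trivial irreducible representation $\tau$ of $\SO(3)$, there are finite subgroups of $\SO(4)$ that have $\tau$-isospectral quotients and are not $\tau$-representation equivalent in $\SO(4)$.
\item[(ii)] The strong representation-spectral converse holds for $(\Ot(4),\Ot(3),\tau)$ for infinitely many irreducible representations $\tau$ of $\Ot(3)$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{LM21} first writes $\widehat G_\tau$ as an explicit union of \emph{strings} $\{\pi_{\Lambda+k\omega}:k\geq0\}$.
This requires the orthogonal and unitary branching laws, a symplectic one due to Tsukamoto~\cite{Ts81}, and work of Heckman and van Pruijssen~\cite{HvP16} for $\op{F}_4$.
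The authors then determine when two strings share infinitely many Casimir eigenvalues, exclude this by root computations in each of five families, and conclude with the strong multiplicity one theorem of \cite{LM20}.

We keep their plan of isolating single terms of \eqref{eq:mult} far out along a string, but we never determine $\widehat G_\tau$.
Let $M$ be the connected centralizer in $K$ of a Cartan subspace.
In coordinates adapted to the Iwasawa decomposition, the Casimir eigenvalue of $\pi\in\widehat G_\tau$ is, up to normalization, the square of an integer plus the Casimir eigenvalue of a constituent of $\tau|_M$.
Large squares are far apart, so a large eigenvalue determines both summands.
It therefore suffices that the constituents of $\tau|_M$ have distinct Casimir eigenvalues (Theorem~\ref{thm:criterion}).
For $P^n(\C)$ and $P^n(\Hy)$ one can take $\tau|_M$ irreducible, and for $S^n$ and $P^2(\mathbb O)$ one takes spherical harmonics.
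The strong multiplicity one property that we need comes from running a linear recurrence backwards.

The ingredients have precedents, although we prove them all from textbook facts.
Lemma~\ref{lem:iwasawa} is the classical argument behind the easy half of the Cartan--Helgason theorem; its conclusions are contained in much finer results of Kostant~\cite{Kostant04} and Camporesi~\cite{Ca05a,Ca05b}.
The splitting of the Casimir eigenvalue is the compact analogue of the familiar formula for principal series (see \cite[\S1.2]{Kelmer14}).
For Schur polynomials, recurrences like the one in Lemma~\ref{lem:recurrence} appear in work of Alexandersson~\cite{Al14}.
Corollary~\ref{cor:string} is part of \cite[Cor.~3.2]{LM20}, where it is obtained from a character formula at singular elements and a rational generating function.
The $K$-types we use on the spaces \eqref{eq:list} are among those found in \cite{LM21}, apart from the case of $S^2$.
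That paper also treats other $K$-types and $p$-forms, which we do not revisit.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:converse} proves the criterion.
Sections~\ref{sec:spheres}, \ref{sec:projective} and \ref{sec:cayley} apply it to the spaces \eqref{eq:list}, completing the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:S3} is proved in Section~\ref{sec:S3}.

\section{Preliminaries}\label{sec:prelim}

This section collects the standard structure theory that we need (see \cite[Ch.~V and \S\S VI.4--6]{Knapp}).
Until the end of Section~\ref{sec:cayley}, $G/K$ is as in Theorem~\ref{thm:main}.

Let $\fg=\fk\oplus\fp$ be the decomposition of the Lie algebra of $G$ under the involution $\theta$.
Since the rank is one, any line $\fa\subset\fp$ is maximal abelian in $\fp$, and $K$ is transitive on the unit sphere of $\fp$.
Fix such a line.
Let $M$ be the identity component of the centralizer of $\fa$ in $K$, and let $\fb$ be a maximal abelian subalgebra of its Lie algebra $\fm$.
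Then $\ft=\fa\oplus\fb$ is the Lie algebra of a maximal torus of $G$, and weights lie in the orthogonal sum $i\fa^*\oplus i\fb^*$.
We order them lexicographically, with $i\fa^*$ first.

The positive roots that vanish on $\fa$ form a positive system for $(\fm_\C,\fb_\C)$, and their root spaces lie in $\fm_\C$.
If $\fn$ is the sum of the other positive root spaces, the complexified Iwasawa decomposition reads
\begin{equation}\label{eq:iwasawa}
\fg_\C=\fk_\C\oplus\fa_\C\oplus\fn .
\end{equation}
Let $\rho$ and $\rho_M$ be the half-sums of the positive roots of $G$ and of $M$.
The map $\alpha\mapsto-\theta\alpha$ permutes the roots in $\fn$ and changes the sign of their restrictions to $\fb$.
Hence $\rho|_\fb=\rho_M$.

We write $\PP^+(G)$ for the set of dominant $G$-integral weights.
For $\Lambda\in\PP^+(G)$, let $(\pi_\Lambda,V_\Lambda)$ be the irreducible representation with highest weight $\Lambda$, with character $\chi_\Lambda$ and highest weight vector $v_\Lambda$.
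Then
\begin{equation}\label{eq:standard}
\lambda(C,\pi_\Lambda)=\|\Lambda+\rho\|^2-\|\rho\|^2,
\qquad
n_\Gamma(\pi_\Lambda)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\chi_\Lambda(\gamma).
\end{equation}
As $\fg$ is simple, the inner product is a multiple of the Killing form.
Rescaling it only rescales all spectra, so we may assume that $\langle\cdot,\cdot\rangle$ takes integer values on the weight lattice of $\fg_\C$, which contains $\rho$.

Finally, let $\HH_j(\R^m)$ denote the space of complex harmonic polynomials on $\R^m$ that are homogeneous of degree $j$.
Every polynomial on $\R^m$ is uniquely a sum of terms $|x|^{2l}h_{l,j}(x)$ with $h_{l,j}\in\HH_j(\R^m)$.
For $m\geq3$, $\HH_j(\R^m)$ is an irreducible $\SO(m)$-module with highest weight $j\varepsilon_1$, where $\varepsilon_1$ is the highest weight of $\C^m$ (see \cite[\S5.6]{GW}).

\section{The representation-spectral converse}\label{sec:converse}

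In this section we prove a sufficient condition for the strong representation-spectral converse, valid for all the spaces at once.
We begin with the behaviour of characters along a string.
Let $S$ be the shift on sequences, $(Sd)_k=d_{k+1}$.

\begin{lemma}\label{lem:recurrence}
Let $\Lambda,\omega\in\PP^+(G)$ and $g\in G$, and put $p_g(z)=\det(z-\pi_\omega(g))$.
Then $p_g(S)$ annihilates the sequence $(\chi_{\Lambda+k\omega}(g))_{k\geq0}$.
\end{lemma}

\begin{proof}
The claim is a family of identities between continuous class functions of $g$, so we may assume that $g=\exp H$ is regular, with $H\in\ft$.
The Weyl character formula gives
\[
\chi_{\Lambda+k\omega}(g)=\sum_{w}c_w\,\big(e^{(w\omega)(H)}\big)^k ,
\]
where $w$ runs over the Weyl group and the $c_w$ do not depend on $k$.
Each ratio $e^{(w\omega)(H)}$ is an eigenvalue of $\pi_\omega(g)$, hence a root of $p_g$.
\end{proof}

\begin{corollary}\label{cor:string}
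Let $\Gamma,\Gamma'$ be finite subgroups of $G$ and let $\Lambda,\omega\in\PP^+(G)$.
If $d_k:=n_\Gamma(\pi_{\Lambda+k\omega})-n_{\Gamma'}(\pi_{\Lambda+k\omega})$ vanishes for all large $k$, then it vanishes for all $k\geq0$.
\end{corollary}

\begin{proof}
Let $p=\prod_{\gamma\in\Gamma\cup\Gamma'}p_\gamma$.
Then $p(0)\neq0$, and $p(S)d=0$ by \eqref{eq:standard} and Lemma~\ref{lem:recurrence}.
If $k$ were the last index with $d_k\neq0$, we would get $0=(p(S)d)_k=p(0)\,d_k\neq0$.
\end{proof}

For $\tau\in\widehat K$, let $\Sigma_\tau\subset i\fb^*$ be the finite set of highest weights of the irreducible constituents of $\tau|_M$.
Since $L^2(G/K)$ contains non-constant functions, some non-trivial irreducible representation of $G$ has a non-zero $K$-fixed vector.
From now on $\omega$ denotes its highest weight.

\begin{lemma}\label{lem:iwasawa}
If $\pi_\Lambda\in\widehat G_\tau$, then $\Lambda|_\fb\in\Sigma_\tau$, and $\pi_{\Lambda+k\omega}\in\widehat G_\tau$ for all $k\geq0$.
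Moreover, $\omega$ spans $i\fa^*$.
\end{lemma}

\begin{proof}
Let $\phi\colon V_\Lambda\to W_\tau$ be a non-zero $K$-map.
The line $\C v_\Lambda$ is stable under $\fa_\C\oplus\fn$, so \eqref{eq:iwasawa} and the Poincar\'e--Birkhoff--Witt theorem give $V_\Lambda=U(\fk_\C)v_\Lambda$.
Therefore $\phi(v_\Lambda)\neq0$.
This vector has $\fb$-weight $\Lambda|_\fb$ and is killed by the positive root vectors of $\fm_\C$, whence $\Lambda|_\fb\in\Sigma_\tau$.

The same reasoning, applied to a non-zero $K$-map $\ell\colon V_\omega\to\C$, shows that $\ell(v_\omega)\neq0$ and $\omega|_\fb=0$.
As $\omega\neq0$, it spans the line $i\fa^*$.
Finally, the $K$-map $\phi\otimes\ell^{\otimes k}\colon V_\Lambda\otimes V_\omega^{\otimes k}\to W_\tau$ does not vanish at $v_\Lambda\otimes v_\omega^{\otimes k}$, and this vector generates a copy of $V_{\Lambda+k\omega}$.
\end{proof}

\begin{definition}\label{def:separated}
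We call $\tau\in\widehat K$ \emph{separated} if the function $c(\sigma):=\|\sigma+\rho_M\|^2$ is injective on $\Sigma_\tau$.
Equivalently, inequivalent constituents of $\tau|_M$ have different Casimir eigenvalues.
\end{definition}

\begin{theorem}\label{thm:criterion}
If $\tau\in\widehat K$ is separated, then the strong representation-spectral converse holds for $(G,K,\tau)$.
\end{theorem}

\begin{proof}
For $\Lambda\in\PP^+(G)$ set $\nu(\Lambda)=\langle\Lambda+\rho,\omega\rangle$, a non-negative integer.
Since $\omega$ spans $i\fa^*$, the weight $\Lambda$ is determined by $\nu(\Lambda)$ and $\Lambda|_\fb$, and
\begin{equation}\label{eq:split}
\|\omega\|^2\,\|\Lambda+\rho\|^2=\nu(\Lambda)^2+\|\omega\|^2\,c(\Lambda|_\fb).
\end{equation}
Put $R=\|\omega\|^2\max_{\sigma\in\Sigma_\tau}c(\sigma)$.

We claim that if $\pi_\Lambda\in\widehat G_\tau$ and $\nu(\Lambda)>R$, then no other member of $\widehat G_\tau$ has the same Casimir eigenvalue.
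Indeed, let $\pi_{\Lambda'}\in\widehat G_\tau$ have that eigenvalue.
Both $\Lambda|_\fb$ and $\Lambda'|_\fb$ lie in $\Sigma_\tau$ by Lemma~\ref{lem:iwasawa}, so \eqref{eq:standard} and \eqref{eq:split} give
\[
|\nu(\Lambda)-\nu(\Lambda')|\,\big(\nu(\Lambda)+\nu(\Lambda')\big)
=\|\omega\|^2\,\big|c(\Lambda|_\fb)-c(\Lambda'|_\fb)\big|\leq R<\nu(\Lambda).
\]
The integer $\nu(\Lambda)-\nu(\Lambda')$ must then be zero, and hence $c(\Lambda|_\fb)=c(\Lambda'|_\fb)$.
As $\tau$ is separated, $\Lambda|_\fb=\Lambda'|_\fb$.
Thus $\Lambda=\Lambda'$, as claimed.

Now suppose that $\Delta_{\tau,\Gamma}$ and $\Delta_{\tau,\Gamma'}$ have the same multiplicity at all but finitely many $\lambda$, and take any $\pi_\Lambda\in\widehat G_\tau$.
By Lemma~\ref{lem:iwasawa}, $\pi_k:=\pi_{\Lambda+k\omega}$ lies in $\widehat G_\tau$ for every $k\geq0$.
Both $\nu(\Lambda+k\omega)$ and $\lambda_k:=\lambda(C,\pi_k)$ tend to infinity with $k$.
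So for large $k$ the claim reduces \eqref{eq:mult} to
\[
\mult_{\Delta_{\tau,\Gamma}}(\lambda_k)=n_\Gamma(\pi_k)\,\dim\Hom_K(V_{\pi_k},W_\tau),
\]
and likewise for $\Gamma'$.
The last factor is non-zero, so $n_\Gamma(\pi_k)=n_{\Gamma'}(\pi_k)$ for all large $k$.
Corollary~\ref{cor:string} gives $n_\Gamma(\pi_\Lambda)=n_{\Gamma'}(\pi_\Lambda)$.
\end{proof}

It remains to exhibit infinitely many separated $K$-types for each space.

\section{Spheres}\label{sec:spheres}

The next lemma will also serve for the Cayley plane.

\begin{lemma}\label{lem:harmonics}
Let $K\to\SO(m+1)$, $m\geq3$, be a surjective homomorphism that maps $M$ into $\SO(m)$.
Suppose there is a weight $\delta\neq0$ such that, for every $j\geq0$, the $M$-module $\HH_j(\R^m)$ is irreducible with highest weight $j\delta$.
Then the $K$-types $\HH_b(\R^{m+1})$, $b\geq0$, are pairwise inequivalent and separated.
\end{lemma}

\begin{proof}
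They are irreducible and pairwise inequivalent because the homomorphism is onto.
Every polynomial in $(x,y)\in\R^m\times\R$ is a sum of terms $y^r|x|^{2l}h(x)$ with $h$ in some $\HH_j(\R^m)$, and $M$ fixes $y$ and $|x|^2$.
Hence every highest weight of $M$ in $\HH_b(\R^{m+1})$ has the form $j\delta$ with $j\geq0$.
Since $\delta$ is dominant and non-zero, $c(j\delta)=j^2\|\delta\|^2+2j\langle\delta,\rho_M\rangle+\|\rho_M\|^2$ increases strictly with $j$.
\end{proof}

For $S^n$ with $n\geq4$, the group $K=\SO(n)$ acts on $\fp\simeq\R^n$ in the standard way, so $M=\SO(n-1)$.
The lemma applies with $m=n-1$ and $\delta=\varepsilon_1$.
Thus the $K$-types $\HH_b(\R^n)$, $b\geq0$, are separated.

\section{Complex and quaternionic projective spaces}\label{sec:projective}

Here we use that $\tau$ is separated whenever $\tau|_M$ is irreducible.

For $P^n(\C)$, the characters
\[
\diag(A,z)\longmapsto z^{(n+1)b},\qquad b\geq0,
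\]
of $K=\op{S}(\U(n)\times\U(1))$ are pairwise distinct.
Being one-dimensional, they are separated.

For $P^n(\Hy)$, the group $K=\Sp(n)\times\Sp(1)$ acts on $\fp\simeq\Hy^n$ by $(A,q)\cdot v=Avq^{-1}$.
Take $\fa$ to be the real span of the last basis vector.
Then $M$ contains $(\diag(1,\dots,1,q),q)$ for every $q\in\Sp(1)$, so it projects onto the factor $\Sp(1)\simeq\SU(2)$.
The representations $\op{Sym}^{2b}(\C^2)$, $b\geq0$, of this factor therefore give pairwise inequivalent $K$-types that stay irreducible on $M$.
They are separated.

\section{Cayley plane}\label{sec:cayley}

In this case $K=\Spin(9)$ and $\fp$ is its $16$-dimensional real spin representation.
We apply Lemma~\ref{lem:harmonics} to the covering $K\to\SO(9)$, with $m=8$.

Under $\Spin(8)$, the space $\fp$ splits into the two half-spin representations, and we choose $\fa$ inside one of them.
By triality, the stabilizer in $\Spin(8)$ of a unit half-spinor is a copy of $\Spin(7)$ that acts on the vector representation $\R^8$ by its spin representation (see \cite[Ch.~14]{Harvey}).
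This subgroup is all of $M$, because $\dim M=\dim K-\dim S^{15}=21$.

The highest weight of $M$ on $\C^8$ is thus $\delta=(\frac12,\frac12,\frac12)$, and $\rho_M=(\frac52,\frac32,\frac12)$, in the usual coordinates for $\Spin(7)$.
Let $f$ be a linear form of weight $\delta$.
The Laplacian of $f^2$ is a constant of weight $2\delta\neq0$, so it vanishes, and then every power $f^j$ is harmonic.
Hence $\HH_j(\R^8)$ contains the irreducible $M$-module with highest weight $j\delta$.
By the Weyl dimension formula, this module has dimension
\[
\frac{(j+1)(j+3)(j+5)}{1\cdot3\cdot5}\cdot\frac{(j+2)(j+3)(j+4)}{2\cdot3\cdot4}
=\frac{j+3}{3}\binom{j+5}{5}=\dim\HH_j(\R^8).
\]
So the hypothesis of Lemma~\ref{lem:harmonics} holds, and the $K$-types $\HH_b(\R^9)$, $b\geq0$, are separated.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have found infinitely many separated $K$-types for each pair in \eqref{eq:list}.
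All of them are trivial on the kernel of the action of $K$ on $\fp$, and being separated is a condition on Lie algebras.
They therefore serve equally well when $G$ is replaced by a locally isomorphic group.
Theorem~\ref{thm:criterion} gives the first assertion, and the second follows from \eqref{eq:mult}.
\end{proof}

\section{The three-dimensional sphere}\label{sec:S3}

For $S^3$ one has $M=\SO(2)$, whose characters of weights $j$ and $-j$ have the same Casimir eigenvalue.
We now show that this is a real obstruction for $\SO(4)$, and that it disappears for $\Ot(4)$.

Write $\SO(4)=(\Sp(1)\times\Sp(1))/\{\pm1\}$, with $\SO(3)$ the image of the diagonal, and let $U_r=\op{Sym}^r(\C^2)$.
The irreducible representations of $\SO(3)$ are the $U_{2b}$ with $b\geq0$.
Those of $\SO(4)$ are $\pi_{a,j}=U_{a+j}\otimes U_{a-j}$, for integers $a\geq|j|$.
The highest weight of $\pi_{a,j}$ is $a\varepsilon_1+j\varepsilon_2$, so \eqref{eq:standard} and the Clebsch--Gordan formula give
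\begin{equation}\label{eq:SO4}
\lambda(C,\pi_{a,j})=(a+1)^2+j^2-1,
\qquad
\pi_{a,j}|_{\SO(3)}\simeq\bigoplus_{|j|\leq b\leq a}U_{2b}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:S3}]
(i) This is essentially the example for $(H\times H)/\diag(H)$ in \cite[\S2]{LM21}, with $H=\Sp(1)$.
Let $\tau=U_{2b}$ with $b\geq1$, and let $\Gamma$ and $\Gamma'$ be generated by the images of $(i,1)$ and $(1,i)$.
Then $n_\Gamma(\pi_{a,j})=n_{\Gamma'}(\pi_{a,-j})$ for all $a$ and $j$.
Since \eqref{eq:SO4} is unchanged by $j\mapsto-j$, the quotients are $\tau$-isospectral by \eqref{eq:mult}.
On the other hand, $\pi_{b,b}=U_{2b}\otimes U_0$ contains $\tau$.
The group $\Gamma'$ acts trivially on it, while $(i,1)$ has the distinct eigenvalues $i^{2b}$ and $i^{2b-2}$.
Hence $n_\Gamma(\pi_{b,b})<n_{\Gamma'}(\pi_{b,b})$.

(ii) Let $G=\Ot(4)$, $K=\Ot(3)$ and $\tau=\HH_b(\R^3)$, with $b\geq0$ arbitrary.
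Conjugation by a reflection exchanges $\pi_{a,j}$ and $\pi_{a,-j}$.
So $\widehat G$ consists of the representations $\Pi_{a,j}$ induced from $\pi_{a,j}$ for $a\geq j\geq1$, together with $\Pi_{a,0}:=\HH_a(\R^4)$ and $\Pi_{a,0}\otimes\det$ for $a\geq0$.
For $j\geq1$, $\Pi_{a,j}|_K$ is induced from $\pi_{a,j}|_{\SO(3)}$.
Also $\Pi_{a,0}|_K\simeq\bigoplus_{r\leq a}\HH_r(\R^3)$, and no $\HH_r(\R^3)\otimes\det$ is equivalent to $\tau$.
By \eqref{eq:SO4} and Frobenius reciprocity,
\[
\widehat G_\tau=\{\Pi_{a,j}:0\leq j\leq b\leq a\}.
\]
For $a\geq b^2$, no other member of this set has the eigenvalue $(a+1)^2+j^2-1$ of $\Pi_{a,j}$.
Hence, if the multiplicities for $\Gamma$ and $\Gamma'$ agree at all but finitely many $\lambda$, then $n_\Gamma(\Pi_{a,j})=n_{\Gamma'}(\Pi_{a,j})$ for $0\leq j\leq b$ and all large $a$.

Fix $j$ and $g\in\Ot(4)$, and put $p_g(z)=\det(z-g)$.
We claim that $p_g(S)$ annihilates $(\op{tr}\Pi_{a,j}(g))_{a\geq j}$.
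If $j\geq1$, the sequence is zero for $g\notin\SO(4)$.
For $g\in\SO(4)$ it is the sum of the characters of $\pi_{a,j}$ and $\pi_{a,-j}$, and we apply Lemma~\ref{lem:recurrence} with $\omega=\varepsilon_1$; its proof is valid for any compact connected group.
If $j=0$, the claim follows from
\[
\sum_{a\geq0}\op{tr}\Pi_{a,0}(g)\,z^a=\frac{1-z^2}{\det(1-zg)},
\]
since the numerator has degree less than $4$.
As $p_g(0)\neq0$, the proof of Corollary~\ref{cor:string} now gives $n_\Gamma(\Pi_{a,j})=n_{\Gamma'}(\Pi_{a,j})$ for all $a\geq j$.
Thus $\Gamma$ and $\Gamma'$ are $\tau$-representation equivalent in $\Ot(4)$.
\end{proof}

\end{document}
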